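\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand\lie[1]{{\mathfrak #1}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\CP{{\mathbb C\mathbb P}}
\newcommand\calO{{\mathcal O}}
\newcommand\calD{{\mathcal D}}
\newcommand\calF{{\mathcal F}}
\newcommand\tC{{\widetilde C}}
\newcommand\defn[1]{{\bf #1}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}

\begin{document}
\pagestyle{plain}

\title{Heckman's cone terms and the Morse-Smale condition}
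\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a torus $T$ act on a smooth complex projective variety $M$ with
finitely many fixed points. Knutson showed that the Duistermaat-Heckman
measure of the characteristic cycle of a Bia\l ynicki-Birula cell is
Fourier equivalent to a measure that projects properly onto a cone term of
Heckman's formula. He conjectured that the two measures are equal. We prove
that they are equal for all the cells if and only if the attracting cells
are transverse to the repelling cells. This is also the exact condition for
the moment map of the defining circle to be proper on the characteristic
cycles, and for the Chern-Schwartz-MacPherson classes of the cells to have
the divisibility property of stable envelopes.

Without transversality the projection can be improper, already on the
blowup of $\CP^2$ at a point. This example refutes a second conjecture of
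Knutson's as well. On the other hand we show, for every $M$ and every cell,
that if the $T$-moment map is proper on the characteristic cycle then the
Duistermaat-Heckman measure itself projects to the cone term.
\end{abstract}

{\Small
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Duistermaat-Heckman measures in cotangent bundles
(following \cite{Knutson})}\label{sec:DH}

This section defines the two measures that Knutson conjectured to be equal,
and ends with an example in which they differ. What precedes the example is
standard or comes from \cite{Knutson}; background can be found in
\cite{GLS,PW,HK}. Our results are theorems \ref{thm:main} and
\ref{thm:proper}.

Throughout, we fix
\begin{itemize}
\item a smooth connected projective variety $M\subseteq \PP V$ of dimension
  $n\geq 1$, with its Fubini-Study form $\omega$,
\item a complex torus $T$ acting linearly on $V$ and preserving $M$, whose
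  compact torus $T_c$ acts unitarily,
\item the moment map $\Phi:M\to\lie t^*$, normalized so that at a fixed
  point $q$ it gives the weight of the line $q\subseteq V$, and
\item a one-parameter subgroup $S:\CC^\times\to T$, with generator
  $v\in\lie t$, such that $M^S=M^T$ is finite.
\end{itemize}
Here $\lie t$ is the real span of the cocharacters. Put
$\varphi=\langle\Phi,v\rangle$. A weight $\lambda$ of some $T_qM$ is
\defn{positive} or \defn{negative} according to the sign of
$\langle\lambda,v\rangle$, and $\lambda_+$ is whichever of $\pm\lambda$ is
positive. The attracting and repelling cells
$$ M_p^+=\{y: \lim_{z\to0}S(z)y=p\},\qquad
   M_p^-=\{y: \lim_{z\to\infty}S(z)y=p\} $$
are $T$-isomorphic to the positive and negative parts of $T_pM$ \cite{BB73}.
If $M_r^+$ meets $M_q^-$ at a point that is not fixed, then
$\varphi(r)<\varphi(q)$.

For a multiset $I$ of weights in an open half-space, let $\cone(\mu,I)$ be
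the pushforward of Lebesgue measure on $\RR_{\geq0}^I$ under
$(y_\alpha)\mapsto\mu+\sum y_\alpha\alpha$. Its Laplace transform is
$e^{-\mu}/\prod_{\alpha\in I}\alpha$. Heckman's formula reads
$$ DH_T(M,\omega)=\sum_{p\in M^T}(-1)^{\codim M_p^+}H_p,\qquad
   H_p:=\cone\big(\Phi(p),\{\lambda_+:\lambda\in wts(T_pM)\}\big), $$
and we call $H_p$ the \defn{cone term} of $p$.

Let $G=T\times\CC^\times$ act on $\pi:T^*M\to M$, the second factor dilating
the fibers with weight $\hbar$. We identify $M$ with the zero section. The
weights of $T_q(T^*M)$ are $\lambda$ and $\hbar-\lambda$, for
$\lambda\in wts(T_qM)$. Write
$$ C_p := cc(M_p^+\subseteq M) $$
for the characteristic cycle of the $\calD$-module pushforward of
$\calO_{M_p^+}$ to $M$. Its class $[C_p]\in H^*_G(T^*M)$ is, up to sign, the
equivariant Chern-Schwartz-MacPherson (CSM) class of the cell. We use the
same letter for an effective cycle and for its support.

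\subsection{Two polarizations}\label{ssec:pol}

A $G$-invariant cycle $Z$ in $T^*M$ has equivariant multiplicities
\cite[\S4]{Brion}, and a localization sum,
$$ e_q(Z)=\frac{[Z]|_q}{\prod_{\lambda\in wts(T_qM)}\lambda(\hbar-\lambda)},
\qquad F_Z=\sum_{q\in M^T}e^{-\Phi(q)}e_q(Z). $$
Each $e_q(Z)$ is homogeneous of degree $-\dim Z$. It is an integer
combination of fractions $1/\prod_{\alpha\in I}\alpha$, where $I$ is a
sub-multiset of the weights of $T_q(T^*M)$; see \cite[\S1]{Knutson}.

Choose a vector in $\lie t\times\RR$ on which none of these weights vanishes.
In each fraction, negate the weights that are negative on this vector, and
adjust the sign of the fraction. Then replace
$e^{-\Phi(q)}/\prod_I\alpha$ by $\cone(\Phi(q),I)$. The result is a signed
measure on $\lie t^*\times\RR$, whose points we write $(x,h)$. Its Laplace
transform near the chosen vector is $F_Z$, so it does not depend on the
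expansions used. Different vectors give Fourier equivalent measures, and two
choices concern us.
\begin{enumerate}
\item The vector $(v,N)$ with $N\gg0$ gives the \defn{Duistermaat-Heckman
  measure} $DH(Z)$, written
  $DH_{\CC^\times\times T}(Z\subseteq T^*M,\omega_+)$ in \cite{Knutson}.
  No weight $\hbar-\lambda$ is negated, so $DH(Z)$ lives in $\{h\geq0\}$.
  This is the choice dictated by the moment map of the dilation action,
  which is proper and nonnegative.
\item The vector $(v,0)$ gives a measure $DH^S(Z)$. Now $\hbar-\lambda$ is
  negated whenever $\lambda$ is positive. We call these $\hbar-\lambda$ the
  \defn{backward} weights.
\end{enumerate}

Say that a measure \defn{projects properly} if the projection of its support
to $\lie t^*$ is proper. This holds for $DH^S(Z)$, since all of its cones open
in the direction of $v$. The main theorem of \cite{Knutson} is that the
pushforward of $DH^S(C_p)$ is $H_p$. The conjecture stated within that
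theorem, and explained further in \cite[\S4.1]{Knutson}, is
\begin{equation}\label{eq:conj}
  DH(C_p)=DH^S(C_p).
\end{equation}
It implies the weaker statement that $DH(C_p)$ itself projects properly, with
pushforward $H_p$.

\subsection{Moment maps}\label{ssec:moment}

Knutson also expresses the belief that the $T$-moment map is proper on
$C_p$. To make this precise one needs a representative of the equivariant
class of $\pi^*\omega$ whose moment map varies along the fibers. By a
\defn{metric} we mean a $T_c$-invariant Hermitian metric on the bundle $T^*M$.
Let $d^cf=-df\circ J$. A metric gives the representative
$\pi^*\omega+\frac12dd^c|\xi|^2$, with $T$-moment map $\Phi\circ\pi+\psi$,
where
$$ \langle\psi(\xi),u\rangle
   =\frac12\,\frac{d}{dt}\Big|_{t=0}\,|\exp(tu)\,\xi|^2,\qquad u\in\lie t. $$
The function $\psi$ is quadratic on each fiber. So the $T$-moment map is
proper on a closed conical set $Z$ if and only if $\psi$ has no zero on
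$Z\setminus M$. The $S$-moment map is proper on $Z$ if and only if
$\langle\psi,v\rangle$ has none.

\subsection*{Example: a blowup of $\CP^2$}

Let $T=S$ act on $\CP^2$ with weights $0,t,2t$, and let $M$ be the blowup at
$[0,1,0]$. The exceptional curve $Y$ has two fixed points $p$ and $q$. Their
weights along $Y$ are $2t$ and $-2t$, and their normal weights are $-t$ and
$t$. Thus $M_p^+=Y\setminus\{q\}$ and $C_p=T^*_YM+T^*_qM$. Translate $\Phi$ so
that $\Phi(p)=0$ and $\Phi(q)=\ell t$, with $\ell>0$. Then
$$ F_{C_p}=\frac1{2t(\hbar+t)}-\frac{e^{-\ell t}}{2t(\hbar-t)}
   +\frac{e^{-\ell t}}{(\hbar+2t)(\hbar-t)}. $$
The three terms contribute to $DH(C_p)$ the densities $\frac12$, $-\frac12$ and
$\frac13$, on the sectors
$$ \{0<h<x\},\qquad \{h>0,\ \ell-h<x\},\qquad \{\ell-h<x<\ell+2h\}. $$
Hence $DH(C_p)$ has density $-\frac16$ on $\{\ell-h<x<h\}$. This region
contains a vertical half-line over every $x$, so $DH(C_p)$ does not project
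properly. Both (\ref{eq:conj}) and its weaker form fail.

\section{Characteristic cycles of Bia\l ynicki-Birula cells}\label{sec:cc}

\subsection{Bounded covectors}\label{ssec:bounded}

Let $\Lambda^\pm=\bigcup_qT^*_{M_q^\pm}M$ be the unions of the conormal
bundles of the cells. Equivariant vector bundles on a cell are equivariantly
trivial, and their exact sequences split, by the graded Nakayama lemma. So
over $M_q^\pm$ we may identify $T^*M$ with $M_q^\pm\times T_q^*M$. We can do
so in such a way that the conormal bundle of $M_q^+$ is the part of positive
$S$-weight, and that of $M_q^-$ is the part of negative $S$-weight.

It follows that as $z\to0$, the covector $S(z)\xi$ converges to a point of $M$
if $\xi\in\Lambda^+$, and goes to infinity otherwise. The same holds for
$\Lambda^-$ as $z\to\infty$. Thus $\Lambda^+\cap\Lambda^-$ consists of the
covectors with bounded $S$-orbit, and we call them \defn{bounded}. There is a
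nonzero bounded covector at $y\in M_r^+\cap M_q^-$ exactly when these two
cells are not transverse at $y$.

Let $B_q\subseteq T_q^*M$ be the conormal space of $M_q^-$ at $q$. Its weights
are the backward weights. Call $q\in M^T$ a \defn{backward point} of a set
$Z\subseteq T^*M$ if $Z$ contains a nonzero element of $B_q$.

\begin{Lemma}\label{lem:backward}
Let $Z\subseteq T^*M$ be closed and $G$-invariant.
\begin{enumerate}
\item If $q$ is not a backward point of $Z$, then
  $Z\cap\pi^{-1}(M_q^+)\subseteq T^*_{M_q^+}M$ and
  $Z\cap T^*_{M_q^-}M\subseteq M$. Hence $Z\subseteq\Lambda^+$ if and only if
  $Z$ has no backward point, and in that case $Z\cap\Lambda^-\subseteq M$.
\item If $Z\subseteq\Lambda^+$, then for some metric
  $\langle\psi,v\rangle>0$ on $Z\setminus M$.
\item If the $S$-moment map of some metric is proper on $Z$, then $Z$ contains
  no nonzero bounded covector.
\end{enumerate}
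\end{Lemma}

\begin{proof}
(1) Use the trivializations above. Suppose $\xi\in Z$ lies over $M_q^+$ and is
not conormal to it. As $z\to0$, the line through $S(z)\xi$ converges to the
line in $T_q^*M$ through the component of $\xi$ of lowest $S$-weight. That
line lies in $Z\cap B_q$. If instead $\xi\in Z$ is nonzero and conormal to
$M_q^-$, let $z\to\infty$ and use the component of highest $S$-weight. For the
last sentence, note that $\Lambda^+\cap B_q=0$.

(2) Start with any metric. By (1), every unit covector $\xi\in Z$ has
$|S(e^t)\xi|>2$ for some $t>0$. By compactness $t$ can be chosen below a
uniform bound $t_0$. Iterating, we find $c>0$ such that
$|S(e^t)\xi|\geq c\,2^{t/t_0}|\xi|$ for all $\xi\in Z$ and $t\geq0$. Choose
$t_1>0$ with $c\,2^{t_1/t_0}>1$. For the new metric
$\|\xi\|^2=\int_0^{t_1}|S(e^t)\xi|^2\,dt$ we have
$2\langle\psi(\xi),v\rangle=|S(e^{t_1})\xi|^2-|\xi|^2$, which is positive on
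$Z\setminus M$.

(3) The norm tends to $0$ at both ends of a bounded orbit. So it attains a
maximum on the orbit, and there $\langle\psi,v\rangle=0$.
\end{proof}

The averaging in (2) is the usual construction of an adapted metric in
hyperbolic dynamics.

\subsection{Ginzburg's degeneration}\label{ssec:ginzburg}

The one fact we need about $\calD$-modules is the following.

\begin{Theorem*}[{\cite[theorem 3.2]{Ginzburg}}]
Let $f$ be a regular function on a smooth variety $U$, and let $j$ be the
inclusion of $\{f\neq0\}$. Let $\calF$ be a regular holonomic $\calD$-module on
$\{f\neq0\}$ with characteristic cycle $\sum m_iZ_i$. Let $Z_i^\#$ be the
closure in $T^*U\times\CC$ of
$\{(\xi+s\,d\log f,\ s):\xi\in Z_i,\ s\in\CC\}$. Then the characteristic cycle
of $j_*\calF$ is $\sum m_i\Div_{Z_i^\#}(s)$.
\end{Theorem*}

We globalize this using twisted cotangent bundles, as in \cite[\S3]{FK}. Let
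$\widehat M\subseteq V\setminus0$ be the cone over $M$. Let
$E=(T^*\widehat M)/\CC^\times$, a vector bundle of rank $n+1$ on $M$. The group
$G$ acts on $E$, its second factor again by dilation. Pairing with the Euler
vector field gives a $T$-invariant, fiberwise linear function $s:E\to\CC$, with
$\{s=0\}=T^*M$. If $\tau\in V^*$ is a weight vector, then $d\log\tau$ is a
$T$-invariant section of $\{s=1\}$ over $\{\tau\neq0\}$. Equivariant
multiplicities of cycles in $E$ are defined as before, with one more factor
$\hbar$ in the denominator. For cycles in $T^*M$ the two definitions agree.

Fix $p$, and a weight vector $\sigma\in V^*$ that does not vanish at $p$. Put
$\partial M_p^+=\overline{M_p^+}\setminus M_p^+$. A point of
$\overline{M_p^+}$, viewed in $V$, has no component of $S$-weight below
$\varphi(p)$, and its component of $S$-weight $\varphi(p)$ lies on the line $p$.
The point is in $M_p^+$ exactly when that component is nonzero. Therefore
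\begin{equation}\label{eq:boundary}
  \partial M_p^+=\overline{M_p^+}\cap\{\sigma=0\}
  \ \subseteq\bigcup_{\varphi(r)>\varphi(p)}M_r^+ .
\end{equation}
Let $\tC_p\subseteq E$ be the closure of
$\{\xi+s\,d\log\sigma:\xi\in T^*_{M_p^+}M,\ s\in\CC\}$. It is an irreducible
$G$-invariant variety of dimension $n+1$.

\begin{Lemma}\label{lem:family}
The divisor of $s$ on $\tC_p$ is $C_p$. The divisor $D_p$ of $\sigma$ on $\tC_p$
is an effective cycle in $T^*M$, whose support is
$C_p\cap\pi^{-1}(\partial M_p^+)$. For every $q\in M^T$,
\begin{equation}\label{eq:chevalley}
  e_q(C_p)=\hbar\,e_q(\tC_p),\qquad
  (\Phi(p)-\Phi(q))\,e_q(C_p)=\hbar\,e_q(D_p).
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{eq:boundary}), $M_p^+$ is closed in $\{\sigma\neq0\}$. On a chart
$\{\tau\neq0\}$, the section $d\log\tau$ splits $E$ as $T^*M\times\CC$. In this
splitting $\tC_p$ is the variety $Z^\#$ of Ginzburg's theorem, for
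$Z=T^*_{M_p^+}M$ and $f=\sigma/\tau$. This proves the first claim.

For the second we must show that $s(\eta)=0$ when $\eta\in\tC_p$ lies over
$\partial M_p^+$. Take a holomorphic arc $\eta(z)$ in $\tC_p$ with
$\eta(0)=\eta$, lying over $M_p^+$ for $z\neq0$. Lift its image in $M$ to an arc
$\hat y(z)$ in $\widehat M$. Conormal vectors annihilate the velocity, so
$$ \langle\eta(z),\hat y'(z)\rangle
   =s(\eta(z))\,\frac{d}{dz}\log\sigma(\hat y(z)). $$
The left side is holomorphic at $0$, while the logarithmic derivative has a
pole there. Hence $s(\eta)=0$.

Finally, suppose $\tau(q)\neq0$. The functions $s$ and $\sigma/\tau$ transform
under $G$ by the weights $\hbar$ and $\Phi(p)-\Phi(q)$. Taking the divisor of
such a function multiplies $e_q(\tC_p)$ by its weight, which gives
(\ref{eq:chevalley}).
\end{proof}

By (\ref{eq:boundary}) and (\ref{eq:chevalley}), $e_q(C_p)$ vanishes at $\hbar=0$
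for $q\neq p$. This is the divisibility found by Weber \cite{Weber}. Near $p$
the cycle $C_p$ is a conormal bundle, so
$F_{C_p}|_{\hbar=0}=e^{-\Phi(p)}/\prod\lambda_+$. We have recovered Knutson's
theorem that $DH^S(C_p)$ pushes forward to $H_p$.

The lemma also shows that the closed subvariety
$$ L_p:=\tC_p\cap\{s=1\} $$
lies entirely over $M_p^+$. It is a translate of $T^*_{M_p^+}M$, so it is the
representation of $T$ with weights $\lambda_+$, and its Duistermaat-Heckman
measure is $H_p$. What can go wrong is only the passage to the limit $s\to0$.
A degeneration of the same kind is used to construct stable envelopes in
\cite[chapter 3]{MO}.

\begin{Lemma}\label{lem:rescale}
If $C_p$ contains no nonzero bounded covector, then $C_p\subseteq\Lambda^+$.
\end{Lemma}

\begin{proof}
Fix a $T_c$-invariant Hermitian metric on $E$, and suppose
$\eta\in C_p\setminus\Lambda^+$. Write $\eta=\lim\eta_k$ with $\eta_k\in\tC_p$
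lying over $M_p^+$, so that $s_k:=s(\eta_k)\to0$. As $z\to0$, the vector
$S(z)\eta_k$ converges to $s_k\,d\log\sigma|_p$. Hence
$$ m_k:=\sup_{0<|z|\leq1}|S(z)\eta_k| $$
is finite. Since $|S(z)\eta|\to\infty$ as $z\to0$, we have $m_k\to\infty$. For
large $k$ the supremum is therefore attained, at some $z_k\neq0$, and
$z_k\to0$ because the $\eta_k$ converge.

The unit vectors $\eta'_k=S(z_k)\eta_k/m_k$ lie in $\tC_p$. They satisfy
$s(\eta'_k)\to0$, and $|S(z)\eta'_k|\leq1$ whenever $|z|\leq1/|z_k|$. A
subsequence converges to a unit vector in $\tC_p\cap\{s=0\}=C_p$ whose whole
orbit is bounded. This is a contradiction.
\end{proof}

Rescaling an orbit at its largest point is a familiar device in dynamics; see
for instance \cite{Mane}.

\subsection{A positivity property}\label{ssec:positive}

To detect a backward point from $F_Z$, we must rule out cancellation in
$e_q(Z)$. Effectivity alone does not do so, because $T_qM$ has weights of both
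signs. For example, the curve $\{y_1y_2=0\}$ has equivariant multiplicity $0$
when $y_1$ and $y_2$ have opposite weights.

\begin{Lemma}\label{lem:expand}
Let $Z$ be an effective $G$-invariant cycle in $T^*M$, and let $q\in M^T$.
Assume that $Z\cap T^*_{M_q^-}M\subseteq M_q^-\cup B_q$. Then $e_q(Z)$ is a sum,
with positive coefficients, of fractions $1/\prod_{\alpha\in I}\alpha$ with
$I\subseteq wts(T_q(T^*M))$. Each $I$ has one of two types:
\begin{enumerate}
\item[(i)] $I$ contains no backward weight;
\item[(ii)] $I$ contains a backward weight, and no negative weight of $T_qM$.
\end{enumerate}
Type (ii) occurs if and only if $q$ is a backward point of $Z$.
\end{Lemma}

\begin{proof}
Let $Q=T^*_{M_q^-}M$. Specialize $Z$ to the normal bundle of $Q$ in $T^*M$
\cite[\S5.2]{Fulton}. This gives an effective $G$-invariant cycle $Z'$ with
$e_q(Z')=e_q(Z)$. Its support contains $Z\cap Q$, and projects into $Z\cap Q$.

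By \S\ref{ssec:bounded}, $Q$ is the representation $A\oplus B_q$, where
$A\cong M_q^-$ is the negative part of $T_qM$. All of its $S$-weights are
negative, so its normal bundle is equivariantly trivial. The total space of
that bundle is thus $A\oplus B_q\oplus W$, where $W$ is the part of $T_q(T^*M)$
of positive $S$-weight. By hypothesis $Z\cap Q\subseteq A\cup B_q$. So each
irreducible component of $Z'$ lies in $A\oplus W$ or in $B_q\oplus W$. If $q$ is
not a backward point, they all lie in $A\oplus W$.

Now choose a weight basis, and take a generic Gr\"obner degeneration of each
component. This preserves equivariant multiplicities, and produces a positive
sum of coordinate subspaces \cite[\S1.7]{KM}. Each of them lies in $A\oplus W$
or in $B_q\oplus W$. The subspace with weights $I$ contributes
$1/\prod_I\alpha$, so we have the required expansion.

If $q$ is a backward point, some component of $Z'$ contains a line of $B_q$
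through the origin. Its degeneration contains the limit of that line, which is
a coordinate axis of $B_q$. Hence some $I$ has type (ii).
\end{proof}

For $a\in\RR$, define a rational function of the single variable $\hbar$ by
$$ R_a(Z)=\sum_{\varphi(q)=a}e_q(Z)(v,\hbar). $$

\begin{Lemma}\label{lem:pole}
Let $Z$ be an effective $G$-invariant cycle in $T^*M$ that contains no nonzero
bounded covector. Suppose that $Z$ has a backward point, and let $a$ be the
least value of $\varphi$ at a backward point. Then $R_a(Z)$ has a pole at some
$\hbar>0$.
\end{Lemma}

\begin{proof}
We first check the hypothesis of lemma \ref{lem:expand} at each $q$ with
$\varphi(q)=a$. Let $\xi\in Z$ be conormal to $M_q^-$ at a point $y\neq q$. Then
$y\in M_r^+$ with $\varphi(r)<a$, so $r$ is not a backward point. By lemma
\ref{lem:backward}(1), $\xi$ is conormal to $M_r^+$. Thus $\xi$ is bounded, and
so it is zero.

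Expand all these $e_q(Z)$ as in lemma \ref{lem:expand}, and evaluate at
$(v,\hbar)$. Terms of type (i) are regular for $\hbar>0$. There is at least one
term of type (ii). Let $w>0$ be the largest value of $\langle\lambda,v\rangle$
over the backward weights $\hbar-\lambda$ that occur in these terms. For
$\hbar>w$, every factor of every term of type (ii) is positive. As $\hbar$
decreases to $w$, at least one such term tends to $+\infty$. Hence so does
$R_a(Z)$.
\end{proof}

\section{The main theorem: transversality and cone terms}\label{sec:main}

Additivity of CSM classes writes $DH_T(M,\omega)$, placed at height $h=0$, as
the alternating sum of the measures $DH(C_p)$ \cite[\S3]{Knutson}. Conjecture
(\ref{eq:conj}) would make this a term-by-term lift of Heckman's formula. In the
example of \S\ref{sec:DH}, the obstruction is that the curves $M_p^+$ and $M_q^-$
have the same closure, so they are not transverse. We now show that failure of
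transversality is the only obstruction, and that it always is one.

\begin{Theorem}\label{thm:main}
Let $X\subseteq M$ be a closed union of attracting cells, for instance $X=M$.
The following are equivalent.
\begin{enumerate}
\item[(a)] For all $p\in X^T$ and $q\in M^T$, the cells $M_p^+$ and $M_q^-$ are
  transverse.
\item[(b)] For all $p\in X^T$, the cycle $C_p$ is supported on $\Lambda^+$.
\item[(c)] For all $p\in X^T$, there is a metric whose $S$-moment map is proper
  on $C_p$.
\item[(d)] For all $p\in X^T$, we have $DH(C_p)=DH^S(C_p)$.
\item[(e)] For all $p\in X^T$, the function $\langle x,v\rangle$ is bounded below
  on the support of $DH(C_p)$.
\item[(f)] For all $p\in X^T$ and $q\in M^T$, the restriction $[C_p]|_q$ is
  divisible by the product of the backward weights at $q$.
\end{enumerate}
When they hold, a single metric makes the $T$-moment map proper on every $C_p$
with $p\in X^T$, and $DH(C_p)$ projects properly, with pushforward the cone term
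$H_p$.
\end{Theorem}

For $X=M$, condition (a) is the \defn{Morse-Smale condition}, and (d) is
Knutson's conjecture. So the truth of the conjecture does not depend on $\omega$
or on the torus containing $S$, and it is unchanged when $S$ is reversed. For a
single cell, lemmas \ref{lem:backward} and \ref{lem:rescale} show that (b) and
(c) are equivalent, and the proof below derives (d), (e) and (f) from them. It
is the converse that uses the other cells of $X$.

\begin{proof}
(a)$\Rightarrow$(b). The cycle $C_p$ lies over $X$, and by (a) there is no
nonzero bounded covector over $X$. Apply lemma \ref{lem:rescale}.

(b)$\Rightarrow$(c). Apply lemma \ref{lem:backward}(2) to the union of the $C_p$
for $p\in X^T$. This gives one metric for all of them. Its $T$-moment map is
proper on each $C_p$, because the $S$-component is.

(c)$\Rightarrow$(a). Since $C_p$ contains $T^*_{M_p^+}M$, this follows from lemma
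\ref{lem:backward}(3).

(b)$\Rightarrow$(d),(f). By lemma \ref{lem:backward}(1), $C_p$ has no backward
point, and meets $\Lambda^-$ only in the zero section. So lemma \ref{lem:expand}
applies at every $q$, and gives an expansion with no backward weights. The
vectors $(v,N)$ and $(v,0)$ give the same sign to every other weight, which
proves (d). Clearing denominators in the expansion proves (f).

(d)$\Rightarrow$(e). Every cone in $DH^S(C_p)$ is generated by weights that are
positive on $(v,0)$.

Next we show that each of (e) and (f) implies
\begin{equation}\label{eq:nopole}
  R_a(C_p)\text{ has no pole in }\hbar>0,\quad
  \text{for all }p\in X^T\text{ and }a\in\RR.
\end{equation}
For (f) this is immediate. Assume (e), and say $\langle x,v\rangle\geq-c$ on the
support of $DH(C_p)$, with $c\geq0$. By construction, the function
$e^{-\epsilon(\langle x,v\rangle+Nh)}$ is absolutely integrable against $DH(C_p)$
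for every $\epsilon>0$. Let $t,\hbar>0$, and take
$\epsilon<\min(t,t\hbar/N)$. Since $h\geq0$ on the support, we have there
$$ t\langle x,v\rangle+t\hbar h\ \geq\ \epsilon(\langle x,v\rangle+Nh)-tc. $$
So the Laplace transform of $DH(C_p)$ converges at $(tv,t\hbar)$, and is analytic
in $t,\hbar>0$. For $\hbar>N$ it equals
$$ F_{C_p}(tv,t\hbar)=t^{-n}\sum_ae^{-at}R_a(C_p)(\hbar). $$
Hence the right side has no pole in $\hbar>0$, for any $t>0$. The functions
$e^{-at}$ are linearly independent, and (\ref{eq:nopole}) follows.

It remains to deduce (a) from (\ref{eq:nopole}). Suppose (a) fails. Among the
$p\in X^T$ for which it fails, choose one with $\varphi(p)$ maximal. Then $C_p$
contains a nonzero bounded covector, so it has a backward point by lemma
\ref{lem:backward}(1). This point is not $p$, since near $p$ the cycle $C_p$ is
the conormal bundle of $M_p^+$. It therefore lies in $\partial M_p^+$, and by
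lemma \ref{lem:family} it is a backward point of the effective cycle $D_p$.

By (\ref{eq:boundary}), $D_p$ lies over cells $M_r^+\subseteq X$ with
$\varphi(r)>\varphi(p)$. By the choice of $p$, these are transverse to all the
repelling cells. So $D_p$ contains no nonzero bounded covector. Lemma
\ref{lem:pole} now gives $a>\varphi(p)$ such that $R_a(D_p)$ has a pole at some
$\hbar>0$. By (\ref{eq:chevalley}),
$$ R_a(C_p)=\frac{\hbar}{\varphi(p)-a}\,R_a(D_p) $$
has a pole at the same place. This contradicts (\ref{eq:nopole}).

The last assertion about $DH(C_p)$ follows from (d), since $DH^S(C_p)$ projects
properly with pushforward $H_p$.
\end{proof}

Conditions (b) and (f) are the support axiom for stable envelopes \cite{MO} and
its local form. On flag varieties, where the cells are orbits of a Borel
subgroup, the agreement of CSM classes with stable envelopes is known from
\cite{RV,AMSS}. The closest earlier result for general $M$ is due to Koncki
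\cite{Koncki}. He proved the support axiom for motivic Chern classes when the
decomposition is locally a product along each cell. He also noted that
$\Lambda^+$ is closed exactly when Whitney's condition (a) holds, and that this
fails for the surface in our example. For $X=M$, theorem \ref{thm:main}(b) makes
$\Lambda^+=\bigcup C_p$ closed, and conversely a closed $\Lambda^+$ forces
transversality by lemma \ref{lem:backward}(1). So in cohomology the local product
hypothesis can be replaced by Whitney's condition (a), which is also necessary.
For real flows, the relation between transversality and the Whitney conditions is
studied by Nicolaescu \cite{Nicolaescu}.

The Morse-Smale condition holds on every flag variety, because the Lie algebras
of two opposite Borel subgroups span that of the group. In general it is
restrictive. It forces the closure of each cell to be a union of cells
\cite[theorem 5]{BB76}. Gonzales and Lowen \cite{GL} show that the converse is
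false. They also show that a smooth projective toric variety has such a
stratification, for some $S$, only if its polytope is combinatorially a product
of simplices. On all other toric varieties, then, (\ref{eq:conj}) fails for some
cell whichever $S$ is chosen.

\section{Proper moment maps and improper projections}\label{sec:proper}

When $T$ is larger than $S$, the $T$-moment map can be proper on $C_p$ although
the $S$-moment map is not. Then (\ref{eq:conj}) may fail, and Fourier equivalence
does not determine the pushforward. For example, the two half-lines
$\cone(0,\{\lambda\})$ and $-\cone(0,\{-\lambda\})$ are Fourier equivalent.
Nevertheless the pushforward is always the expected one.

\begin{Theorem}\label{thm:proper}
Let $p\in M^T$, and suppose that the $T$-moment map of some metric is proper on
$C_p$. Then $DH(C_p)$ projects properly, and its pushforward to $\lie t^*$ is the
cone term $H_p$.
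\end{Theorem}

No transversality is assumed here. The proof uses the cobordism invariance of
Duistermaat-Heckman measures \cite{GGK}, and the taming maps of
\cite{Braverman,HK}. The main step is to deform the taming map given by the
metric to the constant map $v$.

\subsection*{The blowup again, with its full torus}

Let $M$ be toric, with dense torus $T$. Each component of $C_p$ is an invariant
conical Lagrangian, so it is the conormal bundle of an orbit closure. The subtorus
fixing that orbit closure acts on the conormal spaces with linearly independent
weights $\alpha_i$. The corresponding component of $\psi(\xi)$ is
$\sum|\xi_i|^2\alpha_i$, which is nonzero for $\xi\neq0$. So theorem
\ref{thm:proper} applies, for every metric and every $S$, in agreement with the
Brianchon-Gram computation of \cite[theorem 2]{Knutson}. In particular, for the
surface of \S\ref{sec:DH} with its two-dimensional torus, the weaker form of the
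conjecture is true while (\ref{eq:conj}) is false.

\begin{proof}[Proof of theorem \ref{thm:proper}]
For $u\in\lie t$, let $u^\#$ be the vector field generating the corresponding
flow of $T_c$. If $\beta$ is a $T_c$-invariant $1$-form, then $d\beta$ has the
moment map $\psi_\beta$ given by $\langle\psi_\beta,u\rangle=\beta(u^\#)$. It
satisfies $d\langle\psi_\beta,u\rangle=-\iota_{u^\#}d\beta$. For an invariant
function $f$ we write $\psi_f$ for $\psi_{d^cf}$, so that
$\langle\psi_f(y),u\rangle=\frac{d}{dt}\big|_{t=0}f(\exp(tu)y)$.

\emph{Step 1: slices.} Extend the metric invariantly to $E$, and let
$f=\log|\eta|$ on $L_p$. In the projective bundle $\PP E$ of lines, $L_p$ is the
dense open subset $\{s\neq0\}$ of $\PP\tC_p$, and its complement is $\PP C_p$. The
pair $(dd^cf,\psi_f)$ extends smoothly to $\PP E$, where it represents
$\zeta=c_1^T(\calO(1))$. On $\PP T^*M$ the extension of $\psi_f$ is
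$\psi(\xi)/|\xi|^2$.

For $h\geq0$, let $\nu_h$ be the pushforward under $\Phi+h\psi_f$ of the signed
measure $(\omega+h\,dd^cf)^n/((2\pi)^nn!)$ on $L_p$. Its Laplace transform is
$\int_{\PP E}[\PP\tC_p]\exp(\tilde\omega+h\zeta)$, where $\tilde\omega$ is the
equivariant extension of $\omega$. Integrate over the fibers of $\PP E$ by the
residue formula, and then localize on $M$. The result is
$$ \sum_qe^{-\Phi(q)}\sum_{\text{poles}}\ \Res_{\hbar}\
   e^{h\hbar}\,e_q(\tC_p). $$
As a function of $\hbar$, the fraction $e_q(\tC_p)$ has numerator of degree at
most $n$ and denominator of degree $n+1$. So the inner sum is its inverse Laplace
transform. Hence the measure $\int_0^\infty\nu_h\otimes\delta_h\,dh$ has Laplace
transform $\sum_qe^{-\Phi(q)}e_q(\tC_p)$ near $(v,N)$. By (\ref{eq:chevalley}),
\begin{equation}\label{eq:slices}
  DH(C_p)=\frac{\partial}{\partial h}\int_0^\infty\nu_h\otimes\delta_h\,dh .
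\end{equation}
It is therefore enough to prove the following. For each compact
$K\subseteq\lie t^*$, and all $h$ beyond a bound depending only on $K$, we have
$\int g\,d\nu_h=\int g\,dH_p$ for every smooth $g$ supported in $K$. Indeed,
(\ref{eq:slices}) then vanishes over the interior of $K$ for large $h$, and
integrating it in $h$ gives $H_p$ there.

\emph{Step 2: Stokes' theorem.} Identify $L_p$ with the representation whose
weights $\alpha_1,\dots,\alpha_n$ are the $\lambda_+$. The function $f$ is proper
and bounded below, because $L_p$ is closed in $E$ and $s=1$ on it. By hypothesis
the extension of $\psi_f$ has no zero on $\PP C_p$. So for $c$ large, $|\psi_f|$ is
bounded away from $0$ on $\{f\geq c\}$. Put $\Omega=\{f\leq c\}$. This is a compact
domain with smooth boundary $\Sigma$. The origin is in its interior, since
$\psi_f(0)=0$.

For an invariant $1$-form $\beta$ on $L_p$, put
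$$ I(\beta)=\frac1{(2\pi)^nn!}\int_\Omega g(\Phi(p)+\psi_\beta)\,(d\beta)^n. $$
Choose an invariant primitive $\beta_0$ of $\omega$ on $L_p$. Then
$\Phi=\Phi(p)+\psi_{\beta_0}$, so $\int g\,d\nu_h=I(\beta_0+h\,d^cf)$ for large $h$.

Along a path of invariant forms $\beta$, the derivative of the integrand is
$$ n\,d\big[g(\Phi(p)+\psi_\beta)\ \dot\beta\wedge(d\beta)^{n-1}\big]. $$
(To check this, expand $\iota_{u^\#}(\dot\beta\wedge(d\beta)^n)=0$.) So $I$ is
constant along any path on which $\Phi(p)+\psi_\beta$ sends $\Sigma$ outside $K$.
Call $\beta$ \defn{admissible} if $\psi_\beta$ has no zero on $\Sigma$. If $\beta$
and $\beta'$ are joined by a piecewise smooth path of admissible forms, we conclude
that
$$ I(\beta_0+h\beta)=I(h\beta)=I(h\beta') $$
for all $h$ beyond a bound depending only on $K$ and the path.

\emph{Step 3: deforming the taming map.} Give $L_p$ a Euclidean metric with
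orthonormal weight coordinates. For a smooth $T_c$-invariant map
$u:\Sigma\to\lie t$, extend $u$ invariantly to $L_p$, and let $\beta_u$ be the
$1$-form dual to the vector field $y\mapsto u(y)^\#_y$. On $\Sigma$ we have
$\langle\psi_{\beta_u},u\rangle=|u(y)^\#_y|^2$. So $\beta_u$ is admissible if
$u(y)^\#_y\neq0$ for all $y\in\Sigma$. Call such a map $u$ \defn{taming}. This is
so whenever $\exp(u(y))y\neq y$ on $\Sigma$, and it is unaffected by rescaling
$u$. A path of taming maps gives a path of admissible forms.

Identify $\lie t^*$ with $\lie t$ by an inner product, and let
$w=\psi_f/|\psi_f|^2$ on $\{f\geq c\}$. Since $\langle\psi_f,w\rangle=1$, the map
$w$ is taming. The straight path from $d^cf$ to $\beta_w$ is admissible, because
its moment maps pair positively with $w$ on $\Sigma$. We now join $w$ to the
constant map $v$.

Flow along the vector field $y\mapsto\frac{d}{dt}\big|_{t=0}\exp(tw(y))y$. The
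function $f$ increases at unit speed and is proper, so the trajectory $y_t$ of
$y\in\Sigma$ exists for all $t\geq0$. As $T$ is abelian,
$$ y_t=\exp(u_t(y))\,y,\qquad\text{where}\quad u_t(y)=\int_0^tw(y_{t'})\,dt'. $$
Let $\Delta$ be a closed Euclidean ball about $0$ that contains $\Sigma$. Choose
$t_1>0$ such that $y_{t_1}\notin\Delta$ for all $y\in\Sigma$. The points $y_t$ with
$y\in\Sigma$ and $0\leq t\leq t_1$ form a compact set that misses $0$. Since every
$\langle\alpha_j,v\rangle$ is positive, we can choose $t_2>0$ such that
$\exp(t_2v)$ moves this set outside $\Delta$. Now follow three paths in turn.
\begin{enumerate}
\item Take $u_t/t$ for $0\leq t\leq t_1$, which starts at $w$. For $t>0$ it is
  taming because $f(y_t)>f(y)$.
\item Take $u_{t_1}+tv$ for $0\leq t\leq t_2$. It is taming because $\exp(tv)$ does
  not decrease norms, so $\exp(tv)y_{t_1}\notin\Delta$.
\item Take $u_t+t_2v$, with $t$ decreasing from $t_1$ to $0$. It is taming because
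  $\exp(t_2v)y_t\notin\Delta$.
\end{enumerate}
Up to rescalings, these join $w$ to $v$. By step 2, $\int g\,d\nu_h=I(h\beta_v)$ for
large $h$.

\emph{Step 4: the linear model.} In polar coordinates
$\beta_v=\sum_j\langle\alpha_j,v\rangle r_j^2\,d\theta_j$. Put
$\rho_j=h\langle\alpha_j,v\rangle r_j^2$. Then $h\psi_{\beta_v}=\sum\rho_j\alpha_j$
and $h\,d\beta_v=\sum d\rho_j\wedge d\theta_j$. For large $h$ the integrand of
$I(h\beta_v)$ vanishes outside $\Omega$, so
$$ I(h\beta_v)=\int_{\RR^n_{\geq0}}g\Big(\Phi(p)+\sum\rho_j\alpha_j\Big)\,d\rho
   =\int g\,dH_p . \qedhere $$
\end{proof}

\subsection{Cells that end too early}\label{ssec:improper}

The improper projection of \S\ref{sec:DH} is an instance of a general fact.

\begin{Lemma}\label{lem:curve}
Let $T=S$, and let $M_p^+$ be a one-dimensional cell, with
$\partial M_p^+=\{q\}$. If $T_qM$ has a positive weight, then $DH(C_p)$ does not
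project properly.
\end{Lemma}

\begin{proof}
The space $T_qM$ also has a negative weight, so $n\geq2$. Write its weights as
$\lambda_1t,\dots,\lambda_nt$, where $t$ is the identity character. The effective
$n$-cycle $D_p$ lies over $q$, so $D_p=m\,T_q^*M$ with $m>0$. With
$\ell=\varphi(q)-\varphi(p)$, equation (\ref{eq:chevalley}) gives
$$ F_{C_p}=e^{-\Phi(p)}e_p(C_p)
   -\frac m\ell\,\frac{\hbar\,e^{-\Phi(q)}}{t\prod_j(\hbar-\lambda_jt)}. $$
The first term involves no backward weight, so its measure projects properly. The
second gives $-m/\ell$ times the $h$-derivative of
$\cone(\Phi(q),\{t,\hbar-\lambda_1t,\dots,\hbar-\lambda_nt\})$. The density of this
cone at $(x,h)$ is the $(n-1)$-dimensional volume of
$$ \Big\{y\in\RR^n_{\geq0}:\ \sum y_j=h,\ \ \sum\lambda_jy_j\geq\varphi(q)-x\Big\}. $$
Since some $\lambda_j>0$, for $x\geq\varphi(q)$ this volume is at least a positive
constant times $h^{n-1}$. So over an interval of such $x$, its $h$-derivative does
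not vanish for all large $h$.
\end{proof}

The failure cannot always be repaired by enlarging $T$. Let $S$ act on $\CP^3$
with weights $0,1,2,3$, and blow up the twisted cubic $\{[1,z,z^2,z^3]\}$ and the
point $[0,0,1,0]$. At each fixed point of the center the normal weights are
distinct, so the fixed points remain isolated. The connected automorphism group of
the blowup is the identity component of the stabilizer of the center. That is the
stabilizer in $PGL_2$ of a binary cubic with one double root and one simple root,
namely $S$. The tangent weights at the blown-up point are $-2,-1,1$. Let $p$ and $q$
be the points of the exceptional plane given by the directions of weights $-1$ and
$1$. The weights at $p$ are $-1,-1,2$, so $M_p^+$ is a line ending at $q$. The normal
weight at $q$ is $1$, and lemma \ref{lem:curve} applies.

\subsection*{Two problems from \cite{Knutson}}

The last section of \cite{Knutson} asks which invariant smooth subvarieties
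$A\subseteq M$ have a measure $DH(cc(A\subseteq M))$ that projects properly. It
conjectures that two conditions together suffice: $\overline A\setminus A$ supports
an ample Cartier divisor on $\overline A$, and some invariant open subset of the
conormal bundle of $A$ has a proper quotient by $T$. The cell $A=Y\setminus\{q\}$ of
\S\ref{sec:DH} disproves this. Its boundary is a point of $\CP^1$. Its conormal
bundle is $\CC^2$ with weights $2$ and $1$, and the complement of the origin has
quotient $\CP^1$. A condition that does suffice is that $cc(A\subseteq M)$ be
supported on $\Lambda^+$. To see this, apply lemmas \ref{lem:backward}(1) and
\ref{lem:expand} to each component.

Theorem \ref{thm:main} decides when (\ref{eq:conj}) holds for all the cells, and for
$T=S$ it decides when the moment map is proper on all the $C_p$. We do not have a
necessary and sufficient condition for the weaker form of the conjecture. The
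difficulty is that $DH(C_p)$ is a signed measure, and its support could be smaller
than the moment image.

\begin{quote}
Q. Let $T=S$, and suppose that every $DH(C_p)$ projects properly. Must the
Morse-Smale condition hold?
\end{quote}

For surfaces the answer is yes. Two cells that are not transverse are then both
curves, and lemma \ref{lem:curve} applies. For $n\geq3$ we leave the question open.

\end{document}
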